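\documentclass[11pt,a4paper]{article}
\usepackage[totalheight=24cm,totalwidth=16.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ci}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{\large #1}\par\medskip}
\DeclareMathOperator{\Gr}{Gr}

\title{Primeness and Dimension of Conditional Independence Ideals with Hidden Variables: A Symmetrization Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

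\begin{document}
\maketitle

\begin{abstract}
The intersection axiom with two hidden variables gives rise to an ideal in the entries of a generic $n\times k\times l$ tensor, generated by the $t$-minors of its $n\times l$ slices and the $s$-minors of its $n\times k$ slices. We decide for all values of the five parameters whether this ideal is prime. It is prime exactly when
\[
n\le \min\{\,s+t-3,\ (s-1)(t-1)-(k-s+1)(l-t+1)\,\}.
\]
Throughout the range $n\le s+t-3$, where its variety is the circuit variety of a grid matroid, we determine the dimension and all top-dimensional components, and we decide when the ideal is Cohen--Macaulay. As a consequence, we find the exact threshold beyond which the algebraic form of the intersection axiom holds for almost every distribution in the model. The proof reduces a component of maximal dimension to a symmetric configuration of subspaces, and so avoids classifying the remaining components.
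\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

This paper concerns the conditional independence (CI) ideals that express the intersection axiom in the presence of hidden variables. We first recall these ideals and the matroids attached to them.

\heading{Conditional independence ideals.}

The intersection axiom deduces $X\ci\{Y_1,Y_2\}$ from $X\ci Y_1\mid Y_2$ and $X\ci Y_2\mid Y_1$. It is valid for strictly positive distributions, and its failures are described by the components of a binomial ideal \cite{Fink}. When the conditioning sets contain hidden variables, the binomials become larger minors, and it is much less clear what can be deduced.

Let $X,Y_1,Y_2$ be observed variables with $n,k,l$ states, and let $H_1,H_2$ be hidden variables with $s-1$ and $t-1$ states. Consider the statements
\begin{equation}\label{model}
X\ci Y_1\mid\{Y_2,H_1\},\qquad X\ci Y_2\mid\{Y_1,H_2\}.
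\end{equation}
We record the observed distribution as a $k\times l$ array of vectors $v_{ij}\in\CC^n$, where $v_{ij}$ lists the probabilities of the events $\{X=\cdot\,,\,Y_1=i,\,Y_2=j\}$.

\begin{definition}[CI ideal]\label{setup}
Let $2\le s\le k$, $2\le t\le l$ and $n\ge\max\{s,t\}$. Let $\Delta=\Delta^{s,t}$ consist of the $t$-subsets of the rows and the $s$-subsets of the columns of the $k\times l$ grid.
\begin{itemize}[label=$\blacktriangleright$,noitemsep]
\item The ideal $I_\Delta$ is generated by the $t$-minors of the matrices $(v_{i1},\dots,v_{il})$ and the $s$-minors of the matrices $(v_{1j},\dots,v_{kj})$, whose entries are regarded as indeterminates.
\item Its variety $V_\Delta\subset\CC^{nkl}$ consists of the arrays in which every row has rank at most $t-1$ and every column has rank at most $s-1$.
\end{itemize}
\end{definition}

The problem of decomposing $V_\Delta$ is posed in \cite{CGMM,Liwski}. We address two basic parts of it. The first is a case of a question in \cite{CMM}.

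\begin{question}\label{qprime}
For which $s,t,k,l,n$ is $V_\Delta$ irreducible, and for which is $I_\Delta$ prime?
\end{question}

\begin{question}\label{qdim}
What is the dimension of $V_\Delta$, and which components attain it?
\end{question}

The second question asks for the number of parameters of the model and for the constraints satisfied by a typical distribution in it. Earlier work treats particular families of parameters:
\begin{itemize}[label=$\blacktriangleright$,noitemsep]
\item For $s=2$, the case $t=l$ is decomposed in \cite{CMR}, and the case $t=3$ is studied in \cite{CMM}.
\item For $s=k=2$, the decomposition is found in \cite{ADF} when $n=t$. It is found for all $n$ in \cite{AALMS}, together with the dimension.
\item The case $s=t=n=k=3$, $l=4$ is computed in \cite{PS} and explained geometrically in \cite{CMaM}.
\item For $s=t=n$, Liwski \cite{Liwski} describes the components in terms of liftable paving matroids, and lists them when $n=3$. Liftability of paving matroids is characterized in \cite{DLLM}, in connection with Whiteley's scene analysis \cite{Whiteley}.
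\end{itemize}
In each of these cases, either one hidden variable is trivial or all rank conditions concern hyperplanes. We know of no earlier determination of the components or the dimension outside these two situations.

\heading{Connection with matroids.}

The following result singles out a natural range of parameters. We use it only to interpret our results.

\begin{theorem}[{\cite[Theorem 7.5]{CGMM}}]\label{grid}
Suppose $s\le t\le n\le s+t-3$. The inclusion-minimal sets among $\Delta$ and the $(n+1)$-subsets of the grid are the circuits of a realizable matroid of rank $n$, and $V_\Delta$ is its circuit variety.
\end{theorem}

\heading{Strategy outline and our results.}

Throughout the paper we write
\[
a=t-1,\qquad b=s-1,\qquad \mu=\max\{a,b\},\qquad \rho=ka+lb-kl=ab-(k-b)(l-a).
\]
The row conditions have codimension $k(n-a)(l-a)$ and the column conditions have codimension $l(n-b)(k-b)$. The expected dimension of $V_\Delta$ is therefore
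\[
E=nkl-k(n-a)(l-a)-l(n-b)(k-b).
\]
Suppose $n\le s+t-3$. For $\mu\le r\le n$ there is an irreducible subvariety $V_r\subset V_\Delta$ whose general member spans an $r$-dimensional space and is otherwise as generic as possible (Definition~\ref{defVr}). Its dimension is
\[
d(r)=E+(n-r)(r-\rho).
\]
The variety $V_n$ is the matroid variety of the grid matroid of Theorem~\ref{grid}.

In general there are many other components, as the case $s=t=n=3$ already shows \cite{Liwski}. We bound their dimensions without listing them. Starting from a generic point of a largest component, we replace columns and rows by independent copies of a single column or row, and show that no dimension is lost. This is an algebraic version of Zykov's symmetrization in extremal graph theory \cite{Zykov}. It produces a symmetric configuration of subspaces, which we call a \emph{net}, and we estimate the dimension of a family of nets by a tangent space computation.

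\heading{Our contributions.}

Our first result answers Question~\ref{qprime} for all parameters.

\begin{main}
The ideal $I_\Delta$ is prime if and only if $V_\Delta$ is irreducible, and this happens if and only if
\[
n\le s+t-3\qquad\text{and}\qquad (k-s+1)(l-t+1)\le(s-1)(t-1)-n.\tag{Theorem~\ref{prime}}
\]
\end{main}

The second answers Question~\ref{qdim} in the whole range of Theorem~\ref{grid}.

\begin{main}
Suppose $n\le s+t-3$. Then
\[
\dim V_\Delta=E+\max_{\mu\le r\le n}(n-r)(r-\rho),\tag{Theorem~\ref{dimension}}
\]
and the top-dimensional components are the one or two varieties $V_r$ at which the maximum is attained. Moreover, $V_r$ is a component of $V_\Delta$ exactly when $r=n$ or $r\ge\rho$ (Proposition~\ref{components}).
\end{main}

The third includes an explicit prime decomposition along the boundary of the prime region. The ideal computed in \cite{PS} is its smallest instance.

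\begin{main}
Suppose $n\le s+t-3$. Then $I_\Delta$ is Cohen--Macaulay if and only if $\rho\ge n-1$. If $\rho=n-1$, then
\[
I_\Delta=I(V_n)\cap I(V_{n-1}).\tag{Theorem~\ref{cm}}
\]
\end{main}

Finally, we return to probability distributions.

\begin{main}
Suppose $n\le s+t-3$. The statistical model \eqref{model} has dimension $\dim V_\Delta-1$. Almost every distribution in it satisfies the equations of $X\ci\{Y_1,Y_2\}\mid H$, for a hidden variable $H$ with $\mu$ states, if and only if
\[
(k-b)(l-a)\ge ab+n-2\mu.\tag{Theorem~\ref{stat}}
\]
\end{main}

We do not classify the lower-dimensional components when $\rho\le n-2$, and we do not determine the dimension when $n\ge s+t-2$.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec2} recalls determinantal varieties and generic points. Section~\ref{sec3} introduces nets and bounds their dimension. Section~\ref{sec4} studies the varieties $V_r$ and states the dimension theorem. Section~\ref{sec5} applies it to the ideal $I_\Delta$, and Section~\ref{sec6} to the statistical model. The dimension theorem is proved in Section~\ref{sec7}.

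\section{Preliminaries}\label{sec2}

We write $[k]=\{1,\dots,k\}$ and $u_+=\max\{u,0\}$. The annihilator of a subspace $A$ is denoted by $A^\perp$.

\subsection{Determinantal varieties}

We use two classical facts \cite{HE,BV}. First, the $(a+1)$-minors of a generic $n\times l$ matrix generate a Cohen--Macaulay prime ideal of codimension $(n-a)(l-a)$. Second, their variety is smooth at a matrix of rank $a$. Its conormal space there is $A^\perp\otimes K$, where $A$ is the span of the columns and $K$ is the space of linear relations among them.

\begin{lemma}\label{expected}
Every component of $V_\Delta$ has dimension at least $E$. If $\dim V_\Delta=E$, then $I_\Delta$ is Cohen--Macaulay.
\end{lemma}

\begin{proof}
The row conditions define a product of determinantal varieties, and so do the column conditions. The product of these two varieties is irreducible and Cohen--Macaulay, of dimension $E+nkl$. The scheme defined by $I_\Delta$ is cut out of it by the $nkl$ equations of the diagonal, which gives the lower bound. If the dimension is $E$, these equations form a regular sequence.
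\end{proof}

\subsection{Generic points and copies}

We use generic points in the sense of Weil \cite{Weil}. Let $z$ be a finite tuple of complex vectors and subspaces. Let $\QQ(z)\subset\CC$ be the field generated by the coordinates of the vectors and the ratios of Pl\"ucker coordinates of the subspaces. Set
\[
h(z)=\operatorname{trdeg}_{\QQ}\QQ(z),\qquad h(z\mid z')=h(z,z')-h(z').
\]
The \emph{locus} of $z$ over an algebraically closed field $L\subset\CC$ is the smallest closed variety defined over $L$ that contains $z$. It is irreducible, and $z$ is a \emph{generic point} of it over $L$. If no field is named, we take $L=\overline{\QQ}$, and then the locus has dimension $h(z)$. We use the following facts without further comment.
\begin{itemize}[label=$\blacktriangleright$,noitemsep]
\item We have $h(z\mid z',z'')\le h(z\mid z')$. Spans, sums and intersections of members of $z$ are defined over $\QQ(z)$.
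\item If $z$ lies on a variety $T$ defined over $\overline{\QQ(z')}$, then $h(z\mid z')\le\dim T$.
\item The dimension of a variety defined over $\overline\QQ$ is the maximum of $h$ on its points. It is attained exactly at the generic points of the top-dimensional components.
\end{itemize}

\begin{definition}
Let $T$ be the locus of $z$ over $\overline{\QQ(z')}$. A \emph{copy of $z$ over $z'$} is a point $z^*\in T$ that is generic over all data $z''$ chosen before it. Thus $h(z^*\mid z',z'')=h(z\mid z')$.

A tuple $z$ is \emph{symmetric} under a permutation $\pi$ of its members if $\pi z$ and $z$ have the same locus. Equivalently, $\pi z=\sigma z$ for some automorphism $\sigma$ of $\CC$ over $\overline\QQ$.
\end{definition}

\section{Nets of subspaces}\label{sec3}

In this section we introduce the configurations produced by symmetrization and bound the dimension of their loci. Here $n,p,l$ are arbitrary positive integers.

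\begin{definition}
Let $c\ge1$ and $x,y\ge0$, and put $\alpha=c+y$ and $\beta=c+x$. A \emph{net of type $(c,x,y)$} is a tuple $(A,B)=(A_1,\dots,A_p,B_1,\dots,B_l)$ of subspaces of $\CC^n$ with the following properties.
\begin{enumerate}[label=(\roman*),noitemsep]
\item It is symmetric under all permutations of the $A_i$ and all permutations of the $B_j$.
\item We have $\dim A_i=\alpha$ and $\dim B_j=\beta$, and each $C_{ij}=A_i\cap B_j$ has dimension $c$.
\item We have $A_i=\sum_jC_{ij}$ and $B_j=\sum_iC_{ij}$.
\end{enumerate}
The net is \emph{coplanar} if all the sums $A_i+B_j$ coincide. We set
\[
w=c+x+y=\dim(A_i+B_j),\qquad e=n-w,\qquad h_0=we+p\alpha x+l\beta y.
\]
\end{definition}

The number $h_0$ counts the parameters in the choice of a $w$-dimensional space and of subspaces $A_i,B_j$ inside it. Hence $h(A,B)\le h_0$ for a coplanar net.

\begin{example}
For $p,l\ge2$, generic lines from the two rulings of a generic quadric surface form a net of type $(1,1,1)$ in $\CC^4$ that is not coplanar.
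\end{example}

\begin{theorem}\label{net}
Let $(A,B)$ be a net with $p>\beta$ and $l>\alpha$. Then
\[
h(A,B)\le h_0+(e-c+1)_+\,xy.
\]
If $e<c$ and the net is not coplanar, then $h(A,B)<h_0$.
\end{theorem}

We need three lemmas. The first is a finite analogue of the classical fact that a general linear section of a nondegenerate irreducible variety is nondegenerate.

\begin{lemma}\label{uniform}
Let $G_1,\dots,G_l$ be subspaces of dimension $g\ge1$, symmetric under all permutations, with $\dim\sum_jG_j=g+\nu$. Let $\theta$ be a linear map to $\CC^{g-1}$ that is generic over them. Then the lines $G_j\cap\ker\theta$ form a uniform matroid of rank $\min\{l,\nu+1\}$.
\end{lemma}

\begin{proof}
By symmetry the matroid is uniform, say of rank $g'\ge1$. The span $\Xi$ of the lines lies in $\ker\theta\cap\sum_jG_j$, so $g'\le\nu+1$. We assume $g'<l$ and prove that $g'\ge\nu+1$.

Fix $j\ne j'$ and a circuit $J$ containing both. Write its relation as $\sum_{i\in J}\xi_i=0$, where $\xi_i$ spans $G_i\cap\ker\theta$. The matroid does not change under a small perturbation $\theta+\tau\eta$, so the relation deforms holomorphically in $\tau$. Differentiating gives vectors $\dot\xi_i\in G_i$ with
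\[
\sum_{i\in J}\dot\xi_i=0,\qquad\theta(\dot\xi_i)=-\eta(\xi_i).
\]
The $\xi_i$ satisfy only one relation. We may therefore prescribe $\eta(\xi_j)=-\eta(\xi_{j'})$ arbitrarily, while $\eta(\xi_i)=0$ for the other $i\in J$. For those $i$ we get $\dot\xi_i\in\Xi$, and so $\dot\xi_j\in G_{j'}+\Xi$. Since $\theta(\dot\xi_j)$ is arbitrary, it follows that $G_j\subset G_{j'}+\Xi$. Thus $\sum_jG_j=G_1+\Xi$, and this space has dimension at most $g+g'-1$.
\end{proof}

Let $\epsilon_1,\dots,\epsilon_p,\epsilon_1',\dots,\epsilon_l'$ be a basis of $\CC^{p+l}$. For a $p\times l$ array $G=(G_{ij})$ of subspaces of a vector space, define
\[
\kappa(G)=\dim\sum_{i,j}G_{ij}\otimes(\epsilon_i-\epsilon_j').
\]
Tensor products and intersections of arrays are taken entrywise. The constant array $\CC$ has $\kappa(\CC)=p+l-1$.

\begin{lemma}\label{kappa}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
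\item If a linear form $\theta$ vanishes on no $G'_{ij}$, then $\kappa(G\otimes G')\ge\kappa\big(G\otimes(G'\cap\ker\theta)\big)+\kappa(G)$.
\item Let $G$ be an array of lines whose rows are uniform of rank $g$ and whose columns are uniform of rank $g'$. Then $\kappa(G)\ge pg+lg'-gg'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Contraction with $\theta$ maps the space defining $\kappa(G\otimes G')$ onto the space defining $\kappa(G)$. The kernel contains the space defining $\kappa(G\otimes(G'\cap\ker\theta))$.

(ii) The space defining $\kappa(G)$ lies in the direct sum of the row spans and the column spans, which has dimension $pg+lg'$. Its annihilator consists of linear forms $f_i$ on the row spans and $f'_j$ on the column spans such that $f_i=f'_j$ on $G_{ij}$. The values on the lines $G_{ij}$ with $i\le g'$ and $j\le g$ determine $f_1,\dots,f_{g'}$. These determine all the $f_j'$, and hence all the $f_i$. So the annihilator has dimension at most $gg'$.
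\end{proof}

For a net, put $F_{ij}=(A_i+B_j)^\perp$. Define $\bar x,\bar y$ and $\Theta$ by
\[
\dim\sum_jF_{ij}=e+\bar x,\qquad\dim\sum_iF_{ij}=e+\bar y,\qquad
\Theta=(p-1)(l-1)-(p-1-\bar y)_+(l-1-\bar x)_+.
\]
Since $F_{ij}\subset A_i^\perp\cap B_j^\perp$, we have $\bar x\le x$ and $\bar y\le y$.

\begin{lemma}\label{basic}
If $e\ge1$, $p>x$ and $l>y$, then $h(A,B)\le h_0+exy-(c-1)\Theta$.
\end{lemma}

\begin{proof}
The locus of $(A,B)$ is smooth at $(A,B)$, and $\dim(A_i\cap B_j)$ is locally constant on it there. A tangent vector consists of maps $\phi_i\colon A_i\to\CC^n/A_i$ and $\psi_j\colon B_j\to\CC^n/B_j$. Every $u\in C_{ij}$ extends to a local section of $A_i\cap B_j$, and the derivative of this section represents both $\phi_i(u)$ and $\psi_j(u)$. Hence
\[
\xi(\phi_i(u))=\xi(\psi_j(u))\qquad\text{for all }u\in C_{ij},\ \xi\in F_{ij}.
\]
These linear equations have rank $\kappa(C\otimes F)$, so
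\begin{equation}\label{tangent}
h(A,B)\le p\alpha(x+e)+l\beta(y+e)-\kappa(C\otimes F).
\end{equation}

Cut $C$ by $c-1$ generic hyperplanes and $F$ by $e-1$ generic hyperplanes. This gives arrays of lines $\Lambda$ and $\Xi$. By Lemma~\ref{uniform}, the rows and columns of $\Lambda$ are uniform of ranks $y+1$ and $x+1$. Those of $\Xi$ are uniform of ranks $\min\{l,\bar x+1\}$ and $\min\{p,\bar y+1\}$. Lemma~\ref{kappa}(ii) gives
\[
\kappa(\Lambda)\ge p(y+1)+l(x+1)-(x+1)(y+1),\qquad\kappa(\Xi)\ge p+l-1+\Theta.
\]
Repeated use of Lemma~\ref{kappa}(i) gives $\kappa(C)\ge\kappa(\Lambda)+(c-1)(p+l-1)$ and
\[
\kappa(C\otimes F)\ge(e-1)\kappa(C)+\kappa(C\otimes\Xi)\ge(e-1)\kappa(C)+(c-1)\kappa(\Xi)+\kappa(\Lambda).
\]
Combining these inequalities, we obtain
\[
\kappa(C\otimes F)\ge e(p\alpha+l\beta-w-xy)+(c-1)\Theta.
\]
The lemma follows by substituting this into \eqref{tangent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{net}]
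We may assume that the net is not coplanar, so $e\ge1$. If $\bar x=0$, then $A_i+B_j$ does not depend on $j$. It then contains every $B_j$, and hence every $A_{i'}$, which makes the net coplanar. Thus $\bar x\ge1$, and likewise $\bar y\ge1$.

For $c=1$ the theorem is Lemma~\ref{basic}. For $c\ge2$ we prove that $h(A,B)<h_0+(e-c+1)_+xy$, which gives both assertions.

\medskip\noindent\textbf{Case 1.} Suppose $\bar x\ge l-1$ or $\bar y\ge p-1$. Then $\Theta=(p-1)(l-1)\ge\alpha\beta>xy$, and Lemma~\ref{basic} gives the claim.

\medskip\noindent\textbf{Case 2.} Suppose $\bar x<l-1$ and $\bar y<p-1$. Then $\Theta=(p-1)\bar x+(l-1)\bar y-\bar x\bar y$. Put $u=x-\bar x$ and $u'=y-\bar y$, and define
\[
\bar A_i=\bigcap_j(A_i+B_j),\qquad\bar B_j=\bigcap_i(A_i+B_j).
\]
These spaces contain $A_i$ and $B_j$, have dimensions $\alpha+u$ and $\beta+u'$, and satisfy $\bar A_i+\bar B_j=A_i+B_j$. By the modular law, $\bar A_i=A_i+(\bar A_i\cap B_j)$ and $\bar B_j=B_j+(A_i\cap\bar B_j)$. Hence $(\bar A,\bar B)$ is a net of type $(c+u+u',\bar x,\bar y)$, with the same $F_{ij}$, $e$ and $\Theta$.

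We have $h(A,B)\le h(\bar A,\bar B)+p\alpha u+l\beta u'$. Applying Lemma~\ref{basic} to the new net therefore gives
\[
h(A,B)-h_0\le e\bar x\bar y-(c-1)\Theta+u(p\bar x-\Theta)+u'(l\bar y-\Theta).
\]
Here $p\bar x-\Theta=\bar x-(l-1-\bar x)\bar y\le\bar x$, and similarly $l\bar y-\Theta\le\bar y$. Since $p-1\ge\beta$ and $l-1\ge\alpha$, we also have
\[
\Theta-\bar x\bar y\ge(c+\bar x+u)\bar x+(c+\bar y+u')\bar y-2\bar x\bar y>u\bar x+u'\bar y.
\]
As $c\ge2$, it follows that $h(A,B)-h_0<(e-c+1)\bar x\bar y\le(e-c+1)_+xy$.
\end{proof}

\section{Components of the CI variety}\label{sec4}

We return to Definition~\ref{setup}, and assume in this section that $n\le s+t-3=a+b-1$. Put
\[
E_r=ka(r-a)+lb(r-b)+kl(a+b-r).
\]
Then $E_n=E$, $E_{r+1}=E_r+\rho$ and $d(r)=r(n-r)+E_r$.

\begin{definition}\label{defVr}
For $\mu\le r\le n$, let $U_r$ be the variety of tuples $(W,A,B,v)$ in which $W\subset\CC^n$ has dimension $r$, the $A_i$ have dimension $a$, the $B_j$ have dimension $b$, and
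\[
A_i+B_j=W,\qquad v_{ij}\in A_i\cap B_j\qquad\text{for all }i\in[k],\ j\in[l].
\]
We define $V_r\subset V_\Delta$ to be the closure of the set of arrays $v$ that occur.
\end{definition}

\begin{lemma}\label{Vr}
The variety $U_r$ is smooth and irreducible of dimension $d(r)$. At its generic point, any $a$ entries of row $i$ span $A_i$, any $b$ entries of column $j$ span $B_j$, and $\sum_iA_i=\sum_jB_j=W$. In particular, $V_r$ is irreducible of dimension $d(r)$.
\end{lemma}

\begin{proof}
The tuples $(W,A,B)$ form a nonempty open subset of a product of Grassmann bundles over $\Gr(r,n)$. Over it, $U_r$ is a vector bundle of rank $kl(a+b-r)$. This proves the first assertion.

Fix $W$ and $A_i$, and choose any nonzero vectors $v_{i1},\dots,v_{il}\in A_i$. Since $b-1\ge r-a$, we can choose $B_j\ni v_{ij}$ with $A_i+B_j=W$, and then complete these data to a point of $U_r$. So at the generic point, any $a$ entries of row $i$ span $A_i$. The same argument applies to columns. Consequently $\sum_iA_i$ and $\sum_jB_j$ both contain $A_1+B_1=W$, and $v$ determines $(W,A,B)$.
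\end{proof}

\begin{remark}
In a realization of the matroid of Theorem~\ref{grid}, rows have rank $a$, columns have rank $b$, and the union of a row and a column has rank $n$. The realization space is thus a nonempty open subset of $V_n$, and $V_n$ is the matroid variety.
\end{remark}

We next decide which $V_r$ are components. The argument uses liftings, as in \cite{CMaM,Liwski,Whiteley}.

\begin{proposition}\label{components}
The variety $V_r$ is an irreducible component of $V_\Delta$ if and only if $r=n$ or $r\ge\rho$. In that case, the scheme defined by $I_\Delta$ is smooth at the generic point of $V_r$.
\end{proposition}

\begin{proof}
If $r<\min\{n,\rho\}$, then $d(r)<E$, so $V_r$ is not a component by Lemma~\ref{expected}.

Now let $v$ be a generic point of $V_r$. Let $\mathcal R\subset\CC^{k\times l}$ be the space of scalar arrays whose rows satisfy all the linear relations of the corresponding rows of $v$. Define $\mathcal C$ in the same way for columns. These spaces have dimensions $ka$ and $lb$. Put $N=\dim(\mathcal R\cap\mathcal C)$, so that $\dim(\mathcal R^\perp\cap\mathcal C^\perp)=N-\rho$. Every coordinate of $v$ lies in $\mathcal R\cap\mathcal C$, and hence $N\ge r$.

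The schemes defined by the row conditions and by the column conditions are both smooth at $v$. Since $A_i^\perp\cap B_j^\perp=W^\perp$, their conormal spaces intersect in $W^\perp\otimes(\mathcal R^\perp\cap\mathcal C^\perp)$. The Zariski tangent space of the scheme defined by $I_\Delta$ therefore has dimension
\[
E+(n-r)(N-\rho).
\]
If this number equals $d(r)$, then both remaining assertions follow. That is the case for $r=n$. So it suffices to show that $N\le r$ when $\rho\le r<n$.

The number $N$ is unchanged when we identify $W$ with $\CC^r$. We may thus take $v$ to be the generic array of Definition~\ref{defVr} for ambient dimension $r$, so that $h(v)=E_r$. Append a generic element of $\mathcal R\cap\mathcal C$ as a new coordinate. This gives an array $\tilde v$ in $\CC^{r+1}$ with $h(\tilde v)=E_r+N$.

The rows of $\tilde v$ have rank $a$ and its columns have rank $b$, and it is symmetric under row and column permutations. Its row spans and column spans form a net with $w\in\{r,r+1\}$, $c=a+b-w$ and $e=r+1-w$. We have $e<c$ because $r+1\le n<a+b$. Theorem~\ref{net} gives
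\[
E_r+N\le h_0+klc=w(r+1-w)+E_w.
\]
The right side is $E_r+r$ for $w=r$, and it is $E_r+\rho$ for $w=r+1$. In both cases $N\le r$.
\end{proof}

We can now state the main result of this section. Its proof is given in Section~\ref{sec7}.

\begin{theorem}\label{dimension}
Suppose $n\le s+t-3$. Then $\dim V_\Delta=\max_{\mu\le r\le n}d(r)$, and the top-dimensional components of $V_\Delta$ are exactly the $V_r$ for which $d(r)$ is maximal.
\end{theorem}

The maximizing values of $r$ are the integers in $[\mu,n]$ closest to $(n+\rho)/2$.

\begin{example}
Let $s=t=4$ and $n=5$. Then $\rho=9-(k-3)(l-3)$ and $E=kl+6k+6l$. The table shows how the top-dimensional components change as the grid grows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$(k,l)$&$\rho$&$E$&$\dim V_\Delta$&top-dimensional components\\\hline
$(5,5)$&5&85&85&$V_5$\\
$(4,8)$&4&104&104&$V_5,\ V_4$\\
$(5,6)$&3&96&97&$V_4$\\
$(4,10)$&2&124&126&$V_4,\ V_3$\\
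$(5,7)$&1&107&111&$V_3$
\end{tabular}
\end{center}
\end{example}

\section{Primeness of CI ideals}\label{sec5}

We now pass from the variety to the ideal.

\begin{theorem}\label{cm}
Suppose $n\le s+t-3$.
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item If $\rho\ge n$, then $I_\Delta=I(V_n)$, and this ideal is Cohen--Macaulay.
\item If $\rho=n-1$, then $I_\Delta=I(V_n)\cap I(V_{n-1})$, and this ideal is Cohen--Macaulay.
\item If $\rho\le n-2$, then $V_\Delta$ is not equidimensional, so $I_\Delta$ is not Cohen--Macaulay.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $n-1\ge\mu$. If $\rho\ge n-1$, then the maximum of $d(r)$ is $E$. It is attained only at $r=n$ in case (i), and at $r=n$ and $r=n-1$ in case (ii). By Theorem~\ref{dimension} and Lemma~\ref{expected}, the ideal is Cohen--Macaulay and these $V_r$ are all of its components. It has no embedded primes, and it is generically reduced by Proposition~\ref{components}. Hence it is radical.

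In case (iii), Proposition~\ref{components} shows that $V_n$ and $V_{n-1}$ are components. Their dimensions are $E$ and $E+n-1-\rho>E$.
\end{proof}

The next theorem places no restriction on $n$.

\begin{theorem}\label{prime}
For all parameters as in Definition~\ref{setup}, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item $I_\Delta$ is prime;
\item $V_\Delta$ is irreducible;
\item $n\le s+t-3$ and $n\le\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Theorem~\ref{cm}. If $n\le s+t-3$ and $\rho<n$, then $V_n$ and $V_{n-1}$ are distinct components.

It remains to show that $V_\Delta$ is reducible when $n\ge a+b$. Let $O\subset V_\Delta$ be the open set on which the $a+b$ vectors
\[
v_{12},\dots,v_{1,a+1},\ v_{21},\dots,v_{b+1,1}
\]
are linearly independent. It is nonempty, since we may set all the other entries equal to zero. On $O$, the vector $v_{11}$ lies in the span of the first $a$ of these vectors and in the span of the last $b$, so $v_{11}=0$. Thus $O$ is disjoint from the nonempty open subset of $V_\Delta$ on which $v_{11}\ne0$.
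\end{proof}

\begin{example}
For $s=t=n=3$, condition (iii) reads $(k-2)(l-2)\le1$. So only the $3\times3$ grid is irreducible, in agreement with \cite{Liwski}. The $3\times4$ grid has $\rho=n-1$, and Theorem~\ref{cm} recovers the two components found in \cite{PS}. For $s=t=4$ and $n=5$, the ideal is prime exactly when $(k-3)(l-3)\le4$.
\end{example}

\section{The intersection property}\label{sec6}

Let $\mathcal M$ be the set of distributions of $(X,Y_1,Y_2)$ that are marginals of a distribution satisfying \eqref{model}. The first statement of \eqref{model} can be realized exactly when every column of $v$ has nonnegative rank at most $b$. The second can be realized exactly when every row has nonnegative rank at most $a$. If both can be realized, they can be realized together, by taking $H_1$ and $H_2$ independent given the observed variables. So $\mathcal M$ is the semialgebraic set defined by these two conditions.

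We say that a property holds for \emph{almost every} point of $\mathcal M$ if it holds outside a semialgebraic subset of smaller dimension. The \emph{flattening} of $v$ is the $n\times kl$ matrix with columns $v_{ij}$. The equations of $X\ci\{Y_1,Y_2\}\mid H$, where $H$ has $r$ states, say that the flattening has rank at most $r$.

\begin{theorem}\label{stat}
Suppose $n\le s+t-3$. Then $\dim\mathcal M=\max_{\mu\le r\le n}d(r)-1$. For almost every point of $\mathcal M$, the rank of the flattening is a maximizer of $d$, and each maximizer occurs on a subset of full dimension. In particular, this rank is at most $\mu$ for almost every point if and only if $(k-b)(l-a)\ge ab+n-2\mu$.
\end{theorem}

\begin{proof}
The cone over $\mathcal M$ lies in $V_\Delta$. We show that it meets each $V_r$ in a Zariski dense subset.

Let $\mathbf 1=(1,\dots,1)$. Since $(a-1)+(b-1)\ge r-1$, there is a real point of $U_r$ at which $v_{ij}=\mathbf 1$ for all $i,j$. Each $A_i$ and each $B_j$ then has a basis of positive vectors whose cone contains $\mathbf 1$ in its relative interior. At all nearby real points of $U_r$, the entries of each row and each column still lie in the cone of such a basis. These arrays therefore belong to the cone over $\mathcal M$. They are Zariski dense in $V_r$, because $U_r$ is smooth and irreducible.

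The first two assertions now follow from Theorem~\ref{dimension}. Since $d$ is concave, $\mu$ is its only maximizer exactly when $d(\mu+1)-d(\mu)=n+\rho-2\mu-1$ is negative. This is the stated inequality.
\end{proof}

For large $n$, other components take over. One can place $\min\{ka,lb\}$ arbitrary vectors in the grid, at most $a$ in each row and at most $b$ in each column, and fill the remaining cells with zeros. This leaves the following question.

\begin{question}
What is the dimension of $V_\Delta$ when $n\ge s+t-2$?
\end{question}

\section{Proof of Theorem~\ref{dimension}}\label{sec7}

Assume $n\le a+b-1$. Transposing the grid if necessary, we may assume that $k\le l$. We work with the variety
\[
\widehat V=\big\{(A_1,\dots,A_k,v):\ A_i\in\Gr(a,n),\ v_{ij}\in A_i,\ \text{every column of $v$ has rank at most $b$}\big\},
\]
which maps onto $V_\Delta$. For $z=(A,v)\in\widehat V$ we use the following terminology.
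\begin{itemize}[label=$\blacktriangleright$,noitemsep]
\item The \emph{$i$-th row} of $z$ is $z_i=(A_i,v_{i1},\dots,v_{il})$, and $z_{-i}$ is the tuple of the other rows.
\item The span of the $j$-th column of $v$ is denoted by $B_j$.
\item The point $z$ is \emph{maximal} if $h(z)=\dim\widehat V$.
\item It is \emph{column-symmetric} if it is symmetric under all permutations of the columns.
\item It is \emph{coplanar} if every $B_j$ has dimension $b$ and all the sums $A_i+B_j$ coincide.
\end{itemize}

By Lemma~\ref{Vr}, we have $\dim\widehat V\ge d(r)$ for $\mu\le r\le n$. A coplanar point defines a point of some $U_r$. If it is also maximal, it must be a generic point of $U_r$, and then
\begin{equation}\label{span}
h(z)=d(r),\qquad A_i+B_j=\sum_{i'}A_{i'}=\sum_{j'}B_{j'}.
\end{equation}
Our goal is to show that every maximal point is coplanar. We first symmetrize the columns, and then the rows.

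\begin{lemma}\label{columns}
Let $z$ be maximal and let $j\in[l]$. Replacing all the other columns by successive copies of column $j$ over $A$ gives a maximal column-symmetric point.
\end{lemma}

\begin{proof}
Let $h_j=h(v_{1j},\dots,v_{kj}\mid A)$. The new point lies in $\widehat V$, and its value of $h$ is $h(A)+lh_j$. It is column-symmetric, because its columns form a generic point of the $l$-th power of an irreducible variety over $\overline{\QQ(A)}$. By maximality,
\[
h(A)+l\max_jh_j\le h(z)\le h(A)+\sum_jh_j.
\]
Hence all the $h_j$ are equal, and the new point is maximal.
\end{proof}

\begin{lemma}\label{fullrank}
In a maximal column-symmetric point, every column has rank $b$.
\end{lemma}

\begin{proof}
All columns have the same rank. Suppose that it is less than $b$. The possible rows $z_i$ form an irreducible variety of dimension $f=a(n-a+l)$, and we may replace any one row by a generic one without leaving $\widehat V$. By maximality, $h(z_i\mid z_{-i})\ge f$ for every $i$, so $h(z)\ge kf$. The rows are then independent and generic, so each column has rank $\min\{k,n\}>b$. This is a contradiction.
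\end{proof}

Let $z$ be maximal and column-symmetric. Its columns all define the same matroid on $[k]$. Let $P=P(z)$ be the set of elements that are not coloops of this matroid, and put
\[
p=|P|,\qquad m=k-p,\qquad B_j'=\operatorname{span}(v_{ij}:i\in P),\qquad\beta=\dim B_j'=b-m.
\]
Since $k>b$, we have $p>\beta$. Any $p-1$ of the rows in $P$ still span every $B_j'$.

\begin{lemma}\label{rows}
Let $z$ be maximal and column-symmetric, and let $i,i'\in P$ be distinct. Replacing $z_i$ by a copy of $z_{i'}$ over $B'$ gives a maximal column-symmetric point $z^*$ with $P(z^*)\subseteq P$. If $P(z^*)=P$, then $z^*$ has the same $B'$.
\end{lemma}

\begin{proof}
The $j$-th entry of the copy lies in $B_j'$, and the other rows in $P$ span $B_j'$. So $z^*\in\widehat V$, the rows in $P$ still span $B'$, and the coloops remain coloops.

Since $B'$ is determined by $z_{-i}$, we have
\[
h(z)\le h(z_{-i})+h(z_i\mid B'),\qquad h(z^*)=h(z_{-i})+h(z_{i'}\mid B').
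\]
Maximality gives $h(z_{i'}\mid B')\le h(z_i\mid B')$. Exchanging $i$ and $i'$ shows that equality holds, so $z^*$ is maximal.

Finally, let $\pi$ be a column permutation, and let $\sigma$ be an automorphism with $\sigma z=\pi z$. Then $\sigma$ permutes the $B_j'$, so it preserves the field $L=\overline{\QQ(B')}$. If $T$ is the locus of $z_{i'}$ over $L$, it follows that $\sigma T=\pi T$. Thus $\sigma z_i^*$ and $\pi z_i^*$ are both generic points of this irreducible variety over $\overline{\QQ(z)}$. Hence $\pi z^*$ has the same locus as $\sigma z^*$, which is the locus of $z^*$.
\end{proof}

We call a maximal column-symmetric point \emph{homogeneous} if $(z_i)_{i\in P}$ is also symmetric under all permutations of $P$.

\begin{proposition}\label{homogeneous}
A homogeneous point is coplanar and has $P=[k]$.
\end{proposition}

\begin{proof}
For $i\in P$, put $A_i'=\sum_j(A_i\cap B_j')$. By symmetry, the numbers $c=\dim(A_i\cap B_j')$ and $\alpha=\dim A_i'$ do not depend on $i$ or $j$. Set
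\[
q=a-\alpha,\qquad x=\beta-c,\qquad y=\alpha-c,\qquad w=c+x+y,\qquad e=n-w.
\]
If $c=0$, then $\alpha=\beta=x=y=w=0$. If $c\ge1$, then $(A',B')$ is a net of type $(c,x,y)$ with $p>\beta$ and $l>\alpha$.

To recover $z$ from $(A',B')$, we choose the spaces $A_i\supset A_i'$ and the entries $v_{ij}\in A_i\cap B_j'$ for $i\in P$, and then the $m$ remaining rows. Theorem~\ref{net} therefore gives
\begin{equation}\label{count}
h(z)\le we+p\alpha x+l\beta y+pq(n-a)+plc+ma(n-a+l)+(e-c+1)_+xy.
\end{equation}
This bound also holds when $c=0$.

Put $r=a+b-c$ and $\delta=n-r$. Then
\[
r=w+q+m,\qquad e=\delta+q+m,\qquad -m\le\delta\le c-1.
\]
The lower bound on $\delta$ follows from $\dim(A_i+B_j')\le n$, and the upper bound from $n\le a+b-1$.

We compare \eqref{count} with the polynomial $d(r)=r\delta+ka(x+m)+lb(y+q)+klc$. Using $n-a=x+m+\delta$, we find
\begin{align*}
we-r\delta&=(q+m)(w-\delta),\\
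p\alpha x+(pq+ma)(n-a)-ka(x+m)&=(kq+m\alpha)\delta-mp\alpha,\\
l\beta y+plc+mal-lb(y+q)-klc&=-ql\beta.
\end{align*}
Adding these identities turns \eqref{count} into
\begin{equation}\label{key}
h(z)\le d(r)+m\big[w+(\alpha-1)\delta-p\alpha\big]+q\big[w+(k-1)\delta-l\beta\big]+(e-c+1)_+xy.
\end{equation}

\noindent\textbf{Case 1.} Suppose $\delta<0$. We have
\[
d(r)=E+\delta(r-\rho),\qquad r-\rho+m(\alpha-1)+q(k-1)=w-p\alpha+l(k-b).
\]
Moreover $(e-c+1)_+xy\le exy=(m+\delta+q)xy$. So \eqref{key} gives
\[
h(z)-E\le(m+\delta)(w+xy-p\alpha)+q(w+xy-l\beta)+\delta\,l(k-b).
\]
Since $w+xy\le\alpha\beta$, $p>\beta$ and $l>\alpha$, the first two terms are nonpositive. The last term is negative. Hence $h(z)<E=d(n)$, which contradicts maximality.

\medskip\noindent\textbf{Case 2.} Suppose $\delta\ge0$. Then $c\ge1$ and $\mu\le r\le n$, so $h(z)\ge d(r)$. Also $(e-c+1)_+\le q+m$. Using $\delta\le c-1$, $p\ge c+x+1$ and $k\le l$, we obtain
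\begin{align*}
w+xy+(\alpha-1)\delta-p\alpha&\le1-2c-y-(c-1)x<0,\\
w+xy+(k-1)\delta-l\beta&\le(x+1)(y+1-l)<0.
\end{align*}
Thus \eqref{key} forces $m=q=0$. It follows that $P=[k]$, $(A',B')=(A,B)$ and $e=\delta<c$. If the net $(A,B)$ were not coplanar, Theorem~\ref{net} would make \eqref{count} strict, giving $h(z)<d(r)$. So $z$ is coplanar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dimension}]
Let $z$ be maximal and column-symmetric, and fix $i_0\in P$. Using Lemma~\ref{rows}, replace the other rows in $P$, one at a time, by copies of $z_{i_0}$ over $B'$. There are two possible outcomes. Either $P$ shrinks at some step, or we reach a point whose rows in $P$ form a generic point of the $p$-th power of an irreducible variety over $\overline{\QQ(B')}$. In the second case the point is homogeneous.

\medskip\noindent\textbf{Claim 1.} Every maximal column-symmetric point has $P=[k]$.

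\smallskip
Otherwise, choose such a point with $|P|<k$ as small as possible. Then $P$ cannot shrink, so the procedure gives a homogeneous point with $P\ne[k]$. This contradicts Proposition~\ref{homogeneous}.

\medskip\noindent\textbf{Claim 2.} Every maximal column-symmetric point $z$ is coplanar.

\smallskip
By Claim 1, the set $P$ never shrinks and $B'=B$. For any $i_0\in[k]$, the procedure therefore gives a homogeneous point with the same $A_{i_0}$ and the same $B_1,\dots,B_l$ as $z$. That point is coplanar by Proposition~\ref{homogeneous}. By \eqref{span}, $A_{i_0}+B_j=\sum_{j'}B_{j'}$ for every $j$. The right side does not depend on $i_0$, so $z$ is coplanar.

\medskip\noindent\textbf{Claim 3.} Every maximal point $z$ is coplanar.

\smallskip
For any $j$, Lemma~\ref{columns} gives a maximal column-symmetric point with the same $A$ and the same $B_j$ as $z$. By Claim 2 and \eqref{span}, we have $\dim B_j=b$ and $A_i+B_j=\sum_{i'}A_{i'}$ for every $i$. The right side does not depend on $j$, so $z$ is coplanar.

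\medskip
By Claim 3 and \eqref{span}, $\dim\widehat V=\max_rd(r)$. Since $\widehat V$ maps onto $V_\Delta$, and $V_\Delta$ contains every $V_r$, this is also the dimension of $V_\Delta$. In particular, $V_r$ is a top-dimensional component whenever $d(r)$ is maximal.

Conversely, let $v$ be a generic point of a top-dimensional component, and lift it to $z\in\widehat V$. Then $h(z)\ge h(v)=\dim\widehat V$, so $z$ is maximal and hence coplanar. Thus $v\in V_r$ for some $r$, and the component equals $V_r$.
\end{proof}

\end{document}
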